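\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\intR}{\int_{\R^{3}}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fim}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multiplicity and concentration of positive solutions for a Schr\"odinger-Kirchhoff type problem without penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Figueiredo and Santos J\'unior on the number and the concentration, for small $\var>0$, of the positive solutions of
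$$
M\left(\frac{1}{\var}\intR|\nabla u|^{2}+\frac{1}{\var^{3}}\intR V(x)u^{2}\right)\left[-\var^{2}\Delta u+V(x)u\right]=f(u)\quad\mbox{in }\R^{3}.
$$
The functions $M$, $V$ and $f$ are merely continuous, and $V$ attains its infimum in a well, with no further condition at infinity. The equation is never modified. One energy inequality separates the low-energy functions located in the well from all the others, and also gives the Palais-Smale condition among them.
\end{abstract}

\section{Introduction}

This paper is about the positive solutions of
$$
\left\{
\begin{array}{l}
\mathcal{L}_{\var}u=f(u)\ \ \mbox{in}\ \R^{3},\\
u>0\ \ \mbox{in}\ \R^{3},\\
u\in H^{1}(\R^{3}),
\end{array}
\right.\leqno{(P_{\var})}
$$
for small $\var>0$, where
$$
\mathcal{L}_{\var}u=M\left(\frac{1}{\var}\intR|\nabla u|^{2}+\frac{1}{\var^{3}}\intR V(x)u^{2}\right)\left[-\var^{2}\Delta u+V(x)u\right].
$$
Solutions are understood in the weak sense, with $\intR Vu^{2}<\infty$. The problem combines two classical equations and inherits a difficulty from each.

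\medskip
$a)$ For $\var=1$ and $V=0$ it is the stationary Kirchhoff equation. The coefficient depends on a norm of $u$, so a weak limit of approximate solutions need not be a solution.

\medskip
$b)$ For $M=1$ it describes standing waves of the nonlinear Schr\"odinger equation, see \cite{CL}, \cite{DF}, \cite{Ra}. Here compactness can be lost by translation to infinity.

\medskip
Throughout, $M:[0,\infty)\to(0,\infty)$ is continuous and satisfies:
\begin{description}
\item[$(M_{1})$] $M\geq m_{0}$ for a constant $m_{0}>0$.
\item[$(M_{2})$] $M$ is increasing (not necessarily strictly).
\item[$(M_{3})$] For a constant $\vartheta\geq m_{0}$,
$$
\frac{M(t_{1})}{t_{1}}-\frac{M(t_{2})}{t_{2}}\leq\vartheta\left(\frac{1}{t_{1}}-\frac{1}{t_{2}}\right)\quad\mbox{whenever }t_{1}>t_{2}>0.
$$
\end{description}
On $V\in C(\R^{3},\R)$ the conditions are:
\begin{description}
\item[$(V_{1})$] $V_{0}:=\inf_{\R^{3}}V>0$.
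\item[$(V_{2})$] To every $\delta>0$ corresponds a bounded Lipschitz domain $\Omega$ with $\min_{\partial\Omega}V>V_{0}$, for which $\Pi=\{x\in\Omega:V(x)=V_{0}\}$ is nonempty and
$$
\Pi_{\delta}=\{x\in\R^{3}:\dist(x,\Pi)\leq\delta\}\subset\Omega.
$$
\end{description}
Finally, $f\in C(\R,\R)$ is zero on $(-\infty,0]$ and, with $F(t)=\int_{0}^{t}f$:
\begin{description}
\item[$(f_{1})$] $f(t)/t^{3}\to0$ as $t\to0^{+}$.
\item[$(f_{2})$] $f(t)/t^{q-1}\to0$ as $t\to\infty$, for some $q\in(4,6)$.
\item[$(f_{3})$] $0<\theta F(t)\leq f(t)t$ on $(0,\infty)$, for some $\theta\in(4,6)$.
\item[$(f_{4})$] $f(t)/t^{3}$ is non-decreasing on $(0,\infty)$.
\end{description}

We write $\cat_{X}(Y)$ for the least number of closed sets, each contractible in $X$, needed to cover $Y$. Our purpose is to give a simpler proof of the following result of Figueiredo and Santos J\'unior \cite[Theorem 1.1]{FS}.

\begin{Th}\label{main}
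Assume $(M_{1})$--$(M_{3})$, $(V_{1})$--$(V_{2})$ and $(f_{1})$--$(f_{4})$, and let $\delta>0$. There exists $\overline{\var}>0$ such that, for $0<\var<\overline{\var}$, problem $(P_{\var})$ admits at least $\cat_{\Pi_{\delta}}(\Pi)$ positive solutions. For any choice of one of these solutions $u_{\var}$, and of a global maximum point $\eta_{\var}$ of $u_{\var}$,
$$
\lim_{\var\to0}\dist(\eta_{\var},\Pi)=0\qquad\mbox{and}\qquad\lim_{\var\to0}V(\eta_{\var})=V_{0}.
$$
\end{Th}

The model case is $M(t)=m_{0}+bt$ with $b>0$, and $f(t)=(t^{+})^{p-1}$ with $4<p<6$.

\medskip
Under Rabinowitz's condition $\liminf_{|x|\to\infty}V(x)>V_{0}$, category bounds of this kind were obtained by Cingolani and Lazzo \cite{CL} for $M=1$, and by He and Zou \cite{HZ} and Wang, Tian, Xu and Zhang \cite{WTXZ} for Kirchhoff equations. That condition gives compactness at all low energies. By contrast, $(V_{2})$ allows $V(x)\to V_{0}$ at infinity, and then the Palais-Smale condition fails already at the ground-state level of the limit problem.

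For this reason the proof in \cite{FS} uses the penalization of del Pino and Felmer \cite{DF}. It truncates $f$ outside $\Omega$, solves the truncated problem, and removes the truncation by Moser iteration. The same scheme underlies the fractional version of Ambrosio and Isernia \cite{AI} and recent work on other operators, such as \cite{DT}. For $M=1$ and much more general $f$, Cingolani, Jeanjean and Tanaka \cite{CJT} obtain a cup-length bound by deforming a neighborhood of the expected solutions, again for a penalized functional. We know of no earlier proof of Theorem \ref{main} that avoids penalization.

Our starting point is that $V_{0}$ is the infimum of $V$ over the whole space. Hence every low-energy function on the Nehari set of the original problem concentrates at a single point. That point cannot approach $\partial\Omega$, where $V>V_{0}$. So the functions concentrated in $\Omega$ form an open and closed part of a sublevel set, and compactness is needed only on that part. The closest precedent we know for this is the work of Cao and Noussair \cite{CN}, who split the Nehari manifold of a semilinear equation by means of a barycenter and minimize on each piece.

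The proof is simpler than the one in \cite{FS} in four respects.

\medskip
$1$ - There is no truncated problem, so no solution has to be transferred back to $(P_{\var})$. Uniqueness of the maximum of the energy on a ray becomes immediate.

$2$ - A single compactness statement, Proposition \ref{compact}, serves both $(P_{\var})$ and the limit problem. It needs no tail estimates and no local convergence of gradients. It comes from the inequality of Lemma \ref{key}, which also locates the concentration point.

$3$ - The critical point theory takes place on a whole Hilbert sphere. No incomplete manifold, and no estimate near its boundary, is involved.

$4$ - A uniform pointwise bound is needed only to locate the maximum points. It follows from Young's convolution inequality, in place of Moser iteration.

\medskip
Several ingredients are borrowed, although we include their proofs. The reduction to the sphere in Lemma \ref{ray} is due to Szulkin and Weth \cite{SW}. The comparison of categories through test functions and a barycenter goes back to Benci and Cerami \cite{BC}, see also \cite{CL}. Both are used in \cite{FS}, as are Ekeland's principle and the comparison with the autonomous problem. Lemma \ref{key} is a quantitative form of a monotonicity argument that \cite{FS}, following \cite{AF}, applies to the autonomous problem. The non-vanishing argument in Lemma \ref{auto} is that of Lions \cite{Li}. Bessel kernels are used, together with Moser iteration, in \cite{AI}.

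Apart from basic facts on Sobolev spaces and linear elliptic equations, we quote only Ekeland's principle and the classical Lusternik-Schnirelmann theorem. Each is stated where it is used.

Section 2 contains the variational setting, the energy inequality and the compactness result. In Section 3 we study low-energy functions and obtain the critical points. Section 4 deals with positivity and the maximum points.

\section{The rescaled problem}

Fix $\delta>0$ and the corresponding $\Omega$. The set $\Pi$ is compact, because it equals $\{x\in\overline{\Omega}:V(x)=V_{0}\}$. We denote the norm of $L^{p}(\R^{3})$ by $|\cdot|_{p}$. Constants $C$ never depend on $\var$.

For $\var>0$ put $V_{\var}(x)=V(\var x)$. We also allow $\var=0$, in which case $V_{\var}$ means the constant $V_{0}$. For $\var\geq0$ let
$$
H_{\var}=\left\{u\in H^{1}(\R^{3}):\intR V_{\var}u^{2}<\infty\right\},\qquad
(u,v)_{\var}=\intR\left(\nabla u\cdot\nabla v+V_{\var}uv\right).
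$$
This is a Hilbert space, with norm $\|\cdot\|_{\var}$ and unit sphere $S_{\var}$. By $(V_{1})$ and Sobolev's inequality, $|u|_{p}\leq C\|u\|_{0}\leq C\|u\|_{\var}$ for $2\leq p\leq6$.

The hypotheses on $f$ give
\begin{equation}\label{growth}
0\leq f(t)\leq C\left(|t|^{3}+|t|^{q-1}\right)\leq 2C\left(|t|^{3}+|t|^{5}\right),\qquad\lim_{t\to\infty}\frac{f(t)}{t^{3}}=\infty,
\end{equation}
the limit because $(f_{3})$ implies $F(t)\geq F(1)t^{\theta}$ for $t\geq1$. With $\widehat{M}(s)=\int_{0}^{s}M$, the functional
$$
J_{\var}(u)=\frac{1}{2}\widehat{M}(\|u\|_{\var}^{2})-\intR F(u)
$$
is therefore of class $C^{1}$ on $H_{\var}$. Its critical points are the weak solutions of
$$
M(\|u\|_{\var}^{2})\left[-\Delta u+V_{\var}u\right]=f(u),\qquad u\in H_{\var}.\leqno{(\widetilde{P}_{\var})}
$$
For $\var>0$, a positive function $u$ solves $(\widetilde{P}_{\var})$ exactly when $u(\cdot/\var)$ solves $(P_{\var})$.

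Condition $(M_{3})$ says that $k(s)=(M(s)-\vartheta)/s$ is non-increasing on $(0,\infty)$. Set
$$
A(s)=\frac{1}{2}\widehat{M}(s)-\frac{1}{4}M(s)s,\qquad B(t)=\frac{1}{4}f(t)t-F(t).
$$
Then $A(0)=0$, $B=0$ on $(-\infty,0]$, and for $s,t>0$
$$
A(s)=\frac{\vartheta}{4}s+\frac{1}{2}\int_{0}^{s}r\left[k(r)-k(s)\right]dr,\qquad
B(t)=\int_{0}^{t}r^{3}\left[\frac{f(t)}{t^{3}}-\frac{f(r)}{r^{3}}\right]dr.
$$
The integrands are non-negative, and non-decreasing in $s$ and $t$ respectively. So $B$ is non-negative and non-decreasing, and
\begin{equation}\label{A}
A(s)-A(r)\geq\frac{\vartheta}{4}(s-r)\qquad\mbox{for }s\geq r\geq0.
\end{equation}
On the Nehari set $\Ne_{\var}=\{u\in H_{\var}\setminus\{0\}:J_{\var}'(u)u=0\}$ we have
\begin{equation}\label{energy}
J_{\var}(u)=J_{\var}(u)-\frac{1}{4}J_{\var}'(u)u=A(\|u\|_{\var}^{2})+\intR B(u).
\end{equation}

For $u\in H_{\var}\setminus\{0\}$ define
$$
\Psi_{\var}(u)=\sup_{t>0}J_{\var}(tu)\in[0,\infty],\qquad\mbox{and let}\qquad c_{0}=\inf_{S_{0}}\Psi_{0}.
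$$
The function $\Psi_{\var}$ is constant on rays. It is lower semicontinuous, being a supremum of continuous functions. It equals $\infty$ outside the open set $H_{\var}^{+}=\{u\in H_{\var}:u^{+}\neq0\}$. By $(V_{1})$,
\begin{equation}\label{compare}
c_{0}\leq\Psi_{0}(u)\leq\Psi_{\var}(u).
\end{equation}

\begin{Le}\label{ray}
Let $\var\geq0$. For each $u\in H_{\var}^{+}$ there is $t_{\var}(u)>0$ such that $J_{\var}'(tu)u$ has the sign of $t_{\var}(u)-t$ for all $t>0$. Moreover $\Psi_{\var}\in C^{1}(H_{\var}^{+},\R)$, with
\begin{equation}\label{derivative}
\Psi_{\var}(u)=J_{\var}(t_{\var}(u)u),\qquad\Psi_{\var}'(u)=t_{\var}(u)J_{\var}'(t_{\var}(u)u).
\end{equation}
\end{Le}

\pf We omit the index $\var$. The function
$$
\phi(t,u)=\frac{J'(tu)u}{t^{3}}=\frac{\vartheta\|u\|^{2}}{t^{2}}+k(t^{2}\|u\|^{2})\|u\|^{4}-\int_{\{u>0\}}\frac{f(tu)}{(tu)^{3}}u^{4}
$$
is continuous, and strictly decreasing in $t$. Its first two terms add up to at least $m_{0}\|u\|^{2}/t^{2}$, so it is positive for small $t$. By (\ref{growth}) and monotone convergence, it is negative for large $t$. Let $t(u)$ be its zero. If $0<a<t(u)<b$, then $\phi(a,v)>0>\phi(b,v)$ for $v$ near $u$. Hence $t(\cdot)$ is continuous.

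Since $t(u)$ maximizes $J(tu)$,
$$
J(t(u)v)-J(t(u)u)\leq\Psi(v)-\Psi(u)\leq J(t(v)v)-J(t(v)u).
$$
By the mean value theorem, both ends equal $t(u)J'(t(u)u)(v-u)+o(\|v-u\|)$ as $v\to u$. This gives the formula for $\Psi'(u)$, which is continuous in $u$. \fim

In particular $c_{0}<\infty$, and $\Psi_{\var}=J_{\var}$ on $\Ne_{\var}\subset H_{\var}^{+}$. Also $\Psi_{\var}'(e)e=0$ for $e\in S_{\var}\cap H_{\var}^{+}$. Thus the derivative of $\Psi_{\var}|_{S_{\var}}$ at $e$ has the same norm as $\Psi_{\var}'(e)$, and we need not distinguish them.

The next lemma is the main estimate. We shall apply it twice. The excess $s-\|v\|_{0}^{2}$ will first bound the norm lost in a weak limit, and later be the contribution of $V-V_{0}$.

\begin{Le}\label{key}
Let $v\in H^{1}(\R^{3})\setminus\{0\}$ and $s\geq\|v\|_{0}^{2}$ satisfy $M(s)\|v\|_{0}^{2}\leq\intR f(v)v$. Then
$$
A(s)+\intR B(v)\geq c_{0}+\frac{\vartheta}{4}\left(s-\|v\|_{0}^{2}\right).
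$$
\end{Le}

\pf The hypothesis forces $v^{+}\neq0$ and, by $(M_{2})$, $J_{0}'(v)v\leq0$. So $t=t_{0}(v)\leq1$, and (\ref{energy}) gives
$$
c_{0}\leq J_{0}(tv)=A(t^{2}\|v\|_{0}^{2})+\intR B(tv)\leq A(\|v\|_{0}^{2})+\intR B(v).
$$
Now use (\ref{A}) with $r=\|v\|_{0}^{2}$. \fim

\begin{Le}\label{bounds}
There is $\kappa>0$ such that, for all $\var\geq0$ and all $e\in S_{\var}$ with $\Psi_{\var}(e)\leq c_{0}+1$,
$$
\kappa\leq t_{\var}(e)\leq\frac{1}{\kappa}\qquad\mbox{and}\qquad|e|_{4}\geq\kappa.
$$
\end{Le}

\pf Let $t=t_{\var}(e)$. By (\ref{A}) and (\ref{energy}), $\vartheta t^{2}/4\leq c_{0}+1$. So $t$, $|e|_{4}$ and $|e|_{6}$ are uniformly bounded. From $te\in\Ne_{\var}$, (\ref{growth}) and H\"older's inequality $|e|_{q}^{q}\leq|e|_{4}^{2(6-q)}|e|_{6}^{3(q-4)}$ we get
$$
m_{0}\leq C\left(t^{2}|e|_{4}^{4}+t^{q-2}|e|_{q}^{q}\right)\leq C't^{2}|e|_{4}^{2(6-q)}.
$$
Hence $t$ and $|e|_{4}$ are uniformly bounded away from zero. \fim

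At low energy, a nonzero weak limit is enough for a Palais-Smale sequence to converge.

\begin{Prop}\label{compact}
There is $h\in(0,1]$ with the following property for every $\var\geq0$. If $\{e_{n}\}\subset S_{\var}$ satisfies
$$
\Psi_{\var}(e_{n})\leq c_{0}+h,\qquad\Psi_{\var}'(e_{n})\to0,\qquad e_{n}\weak e\neq0\ \mbox{ in }H_{\var},
$$
then a subsequence of $\{e_{n}\}$ converges strongly in $H_{\var}$.
\end{Prop}

\pf Let $h\leq1$, to be fixed below, and put $u_{n}=t_{\var}(e_{n})e_{n}\in\Ne_{\var}$. By (\ref{derivative}) and Lemma \ref{bounds}, $J_{\var}'(u_{n})\to0$. Along a subsequence, $t_{\var}(e_{n})\to t>0$, and $u_{n}\to u=te\neq0$ weakly and almost everywhere. Put $r_{n}=u_{n}-u$. Both $\|r_{n}\|_{\var}^{2}$ and $(u_{n},r_{n})_{\var}$ tend to
$$
\ell=t^{2}-\|u\|_{\var}^{2}\geq0,
$$
and it suffices to show that $\ell=0$. Boundedness and almost everywhere convergence imply
$$
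f(u_{n})\weak f(u)\ \mbox{ in }L^{6/5}(\R^{3}),\qquad|r_{n}|\weak0\ \mbox{ in }L^{6}(\R^{3}).
$$

First, $J_{\var}'(u_{n})u\to0$ yields $M(t^{2})\|u\|_{\var}^{2}=\intR f(u)u$. As $\|u\|_{0}\leq\|u\|_{\var}\leq t$, Lemma \ref{key} applies with $v=u$ and $s=t^{2}$. Together with (\ref{energy}) and Fatou's lemma, it gives
\begin{equation}\label{small}
c_{0}+h\geq A(t^{2})+\intR B(u)\geq c_{0}+\frac{\vartheta}{4}\ell.
\end{equation}

Second, by (\ref{growth}),
$$
0\leq f(u_{n})\leq C\left(|u|^{3}+|u|^{5}\right)+C\left(|r_{n}|^{3}+|r_{n}|^{5}\right),
$$
where the first term on the right is a fixed element of $L^{6/5}(\R^{3})$. Therefore $J_{\var}'(u_{n})r_{n}\to0$ and Sobolev's inequality yield
$$
m_{0}\ell\leq\limsup_{n\to\infty}\intR f(u_{n})|r_{n}|\leq C_{1}\left(\ell^{2}+\ell^{3}\right),
$$
with $C_{1}$ depending only on $f$ and $V_{0}$. So either $\ell=0$ or $\ell\geq\ell_{0}$, where $\ell_{0}>0$ depends only on $m_{0}$ and $C_{1}$. For $h=\min\{1,\vartheta\ell_{0}/8\}$, the second case is excluded by (\ref{small}). \fim

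\section{Multiplicity of solutions of the rescaled problem}

\subsection{The autonomous problem}

All that we need about the limit problem follows from the case $\var=0$ of Proposition \ref{compact}.

\begin{Le}\label{auto}
Let $\{e_{n}\}\subset S_{0}$ satisfy $\Psi_{0}(e_{n})\to c_{0}$. Along a subsequence, there are $z_{n}\in\R^{3}$ such that $e_{n}(\cdot+z_{n})$ converges in $H^{1}(\R^{3})$. In particular, $\Psi_{0}(w)=c_{0}$ for some $w\in S_{0}$.
\end{Le}

\pf Ekeland's principle \cite[Theorem 1.1]{Ek} applies to any lower semicontinuous function, bounded below and not identically $\infty$, on a complete metric space. For $\Psi_{0}$ on $S_{0}$ it reads as follows: if $\mu_{n}>0$ and $\Psi_{0}(e_{n})\leq c_{0}+\mu_{n}^{2}$, there is $\widetilde{e}_{n}\in S_{0}$ with $\Psi_{0}(\widetilde{e}_{n})\leq\Psi_{0}(e_{n})$, $\|\widetilde{e}_{n}-e_{n}\|_{0}\leq\mu_{n}$ and
$$
\Psi_{0}(e)\geq\Psi_{0}(\widetilde{e}_{n})-\mu_{n}\|e-\widetilde{e}_{n}\|_{0}\qquad\mbox{for all }e\in S_{0}.
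$$
The last inequality gives $\|\Psi_{0}'(\widetilde{e}_{n})\|\leq\mu_{n}$. Taking $\mu_{n}\to0$ and replacing $e_{n}$ by $\widetilde{e}_{n}$, we may assume that $\Psi_{0}'(e_{n})\to0$.

Tile $\R^{3}$ by unit cubes $Q$. By Lemma \ref{bounds} and Sobolev's inequality on each cube, for large $n$,
$$
\kappa^{4}\leq\sum_{Q}|e_{n}|_{L^{4}(Q)}^{4}\leq C\|e_{n}\|_{0}^{2}\,\sup_{Q}|e_{n}|_{L^{4}(Q)}^{2}.
$$
So there are $z_{n}$ for which the norm of $e_{n}(\cdot+z_{n})$ in $L^{4}((0,1)^{3})$ stays away from zero. By Rellich's theorem, a subsequence of these translates has a nonzero weak limit. Since $\Psi_{0}$ is translation invariant, Proposition \ref{compact} gives strong convergence along a further subsequence. By lower semicontinuity, the limit is a minimizer. \fim

\subsection{Technical results}

For $\var>0$ let $\Omega_{\var}=\{x:\var x\in\Omega\}$. For $u\in H_{\var}\setminus\{0\}$ put
$$
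\sigma_{\var}(u)=\frac{1}{|u|_{4}^{4}}\int_{\Omega_{\var}}u^{4}\,dx,\qquad
\beta_{\var}(u)=\frac{1}{|u|_{4}^{4}}\int_{\Omega_{\var}}\var x\,u^{4}\,dx.
$$
Thus $\sigma_{\var}(u)$ is the fraction of the mass of $u^{4}$ lying in the well, and $\beta_{\var}(u)$ plays the role of a barycenter. Both maps are continuous and constant on rays.

We show that a low-energy function with half of its mass in the well has nearly all of it there, close to a point of $\Pi$.

\begin{Prop}\label{conc}
Let $\var_{n}\to0^{+}$ and $u_{n}\in\Ne_{\var_{n}}$, with $J_{\var_{n}}(u_{n})\to c_{0}$ and $\sigma_{\var_{n}}(u_{n})\geq1/2$. Along a subsequence, there are $z_{n}\in\R^{3}$, $v\neq0$ and $y\in\Pi$ such that
$$
u_{n}(\cdot+z_{n})\to v\ \mbox{ in }H^{1}(\R^{3}),\qquad\var_{n}z_{n}\to y,\qquad\sigma_{\var_{n}}(u_{n})\to1,\qquad\beta_{\var_{n}}(u_{n})\to y.
$$
\end{Prop}

\pf By (\ref{compare}), $\Psi_{0}(u_{n})\to c_{0}$. Lemma \ref{bounds}, applied to $u_{n}/\|u_{n}\|_{\var_{n}}$, gives $\|u_{n}\|_{0}\leq1/\kappa$ and $|u_{n}|_{4}\geq\kappa^{2}$ for large $n$. Hence Lemma \ref{auto}, applied to $u_{n}/\|u_{n}\|_{0}$, provides a subsequence and points $z_{n}$ such that $v_{n}=u_{n}(\cdot+z_{n})\to v\neq0$ in $H^{1}(\R^{3})$ and almost everywhere. With $y_{n}=\var_{n}z_{n}$, and $\chi_{\Omega}$ the characteristic function of $\Omega$,
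\begin{equation}\label{sigma}
\sigma_{\var_{n}}(u_{n})=\frac{1}{|v|_{4}^{4}}\intR\chi_{\Omega}(y_{n}+\var_{n}x)\,v^{4}\,dx+o(1).
\end{equation}
If $\dist(y_{n},\Omega)$ stayed away from zero along a subsequence, the right side would tend to $0$ by dominated convergence. So we may assume that $y_{n}\to y\in\overline{\Omega}$.

Now apply Lemma \ref{key} to $u_{n}$, with $s=\|u_{n}\|_{\var_{n}}^{2}$. In view of (\ref{energy}), it says that
$$
\frac{\vartheta}{4}\intR\left[V(y_{n}+\var_{n}x)-V_{0}\right]v_{n}^{2}\,dx\leq J_{\var_{n}}(u_{n})-c_{0}\to0.
$$
Fatou's lemma gives $V(y)=V_{0}$. Thus $y\notin\partial\Omega$, and so $y\in\Pi$. As $\Omega$ is open, (\ref{sigma}) and dominated convergence give $\sigma_{\var_{n}}(u_{n})\to1$. The same argument, with the bounded function $x\chi_{\Omega}(x)$ in place of $\chi_{\Omega}(x)$, gives $\beta_{\var_{n}}(u_{n})\to y$. \fim

In the other direction, each point of $\Pi$ carries a low-energy function.

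\begin{Le}\label{test}
For small $\var>0$ there are continuous maps $\Upsilon_{\var}:\Pi\to S_{\var}\cap H_{\var}^{+}$ such that
$$
\sigma_{\var}(\Upsilon_{\var}(y))=1\quad\mbox{and}\quad|\beta_{\var}(\Upsilon_{\var}(y))-y|\leq\sqrt{\var}\qquad\mbox{for all }y\in\Pi,
$$
and $\Psi_{\var}(\Upsilon_{\var}(y))\to c_{0}$ as $\var\to0$, uniformly in $y\in\Pi$.
\end{Le}

\pf Take $w$ from Lemma \ref{auto}, and a smooth function $\zeta$ supported in the unit ball with $\zeta(0)=1$. Then $w_{\var}(x)=\zeta(\sqrt{\var}\,x)w(x)$ tends to $w$ in $H^{1}(\R^{3})$. Put
$$
w_{\var,y}=w_{\var}(\cdot-y/\var),\qquad\Upsilon_{\var}(y)=w_{\var,y}/\|w_{\var,y}\|_{\var}.
$$
On the support of $w_{\var,y}$ we have $|\var x-y|\leq\sqrt{\var}$. For small $\var$ this support lies in $\Omega_{\var}$ for every $y\in\Pi$, and the claims on $\sigma_{\var}$ and $\beta_{\var}$ follow. The map $\Upsilon_{\var}$ is continuous because translations are continuous in $H^{1}(\R^{3})$ and $V_{\var}$ is bounded on $\Omega_{\var}$.

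Since $V$ is uniformly continuous on $\overline{\Omega}$, $\|w_{\var,y}\|_{\var}\to\|w\|_{0}$ uniformly in $y$. The integrals involving $f$ and $F$ do not depend on $y$. Fix $T>t_{0}(w)$. Then, uniformly in $y\in\Pi$ and $t\in[0,T]$,
$$
J_{\var}'(Tw_{\var,y})w_{\var,y}\to J_{0}'(Tw)w<0,\qquad J_{\var}(tw_{\var,y})\to J_{0}(tw).
$$
By the first limit, $w_{\var,y}\in H_{\var}^{+}$ and $t_{\var}(w_{\var,y})<T$ for small $\var$. By the second,
$$
\Psi_{\var}(w_{\var,y})=\max_{0\leq t\leq T}J_{\var}(tw_{\var,y})\to\max_{0\leq t\leq T}J_{0}(tw)=c_{0}
$$
uniformly in $y$. \fim

For small $\var>0$ we can now set
$$
b_{\var}=\var+\max_{y\in\Pi}\Psi_{\var}(\Upsilon_{\var}(y)),\qquad
\widetilde{\Ne}_{\var}=\left\{u\in\Ne_{\var}:J_{\var}(u)\leq b_{\var},\ \sigma_{\var}(u)\geq1/2\right\}.
$$
We have $b_{\var}\to c_{0}$, and $J_{\var}\geq c_{0}$ on $\Ne_{\var}$ by (\ref{compare}). So Proposition \ref{conc} applies to every sequence $u_{n}\in\widetilde{\Ne}_{\var_{n}}$ with $\var_{n}\to0^{+}$.

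\subsection{Multiplicity of solutions for $(\widetilde{P}_{\var})$}

We use the Lusternik-Schnirelmann theorem in the following classical form, see \cite[Theorem 5.20]{Wi}.

\begin{quote}
{\it Let $S$ be the unit sphere of a Hilbert space, let $\Phi\in C^{1}(S,\R)$ be bounded below, and let $d$ be a regular value of $\Phi$. Suppose that, for each $c\leq d$, every sequence in $S$ with $\Phi(e_{n})\to c$ and $\|\Phi'(e_{n})\|\to0$ has a convergent subsequence. Then $X=\{\Phi\leq d\}$ contains at least $\cat_{X}(X)$ critical points of $\Phi$.}
\end{quote}

\begin{Th}\label{mult}
For all small $\var>0$, the functional $J_{\var}$ has at least $\cat_{\Pi_{\delta}}(\Pi)$ critical points in $\widetilde{\Ne}_{\var}$.
\end{Th}

\pf For all small $\var$ and all $e\in S_{\var}$,
\begin{equation}\label{gap}
\Psi_{\var}(e)\leq b_{\var}\ \mbox{ and }\ \sigma_{\var}(e)\geq\frac{1}{2}
\qquad\Longrightarrow\qquad
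\sigma_{\var}(e)>\frac{1}{2}\ \mbox{ and }\ \beta_{\var}(e)\in\Pi_{\delta}.
\end{equation}
Indeed, the premise says that $t_{\var}(e)e\in\widetilde{\Ne}_{\var}$, so a sequence of counterexamples with $\var_{n}\to0$ would contradict Proposition \ref{conc}. Fix $\var$ so small that Lemma \ref{test} and (\ref{gap}) hold, $b_{\var}\leq c_{0}+h$ and $\sqrt{\var}\leq\delta$. Define $\Phi:S_{\var}\to[-b_{\var}^{2},0]$ by
$$
\Phi(e)=
\begin{cases}
-\left(b_{\var}-\Psi_{\var}(e)\right)^{2}&\mbox{if }\Psi_{\var}(e)<b_{\var}\mbox{ and }\sigma_{\var}(e)>1/2,\\
0&\mbox{otherwise.}
\end{cases}
$$

This function is of class $C^{1}$ on the whole sphere. If $\Psi_{\var}(e)>b_{\var}$, then $\Phi=0$ near $e$ by lower semicontinuity. If $\Psi_{\var}(e)\leq b_{\var}$, then $e\in H_{\var}^{+}$, and $\sigma_{\var}(e)\neq1/2$ by (\ref{gap}). So near $e$, the function $\Phi$ coincides either with $0$ or with the $C^{1}$ function $-[(b_{\var}-\Psi_{\var})^{+}]^{2}$. On the set $\{\Phi<0\}$,
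\begin{equation}\label{Phi}
\Phi'=2\sqrt{-\Phi}\;\Psi_{\var}'.
\end{equation}
By (\ref{derivative}), the injective map $e\mapsto t_{\var}(e)e$ therefore sends critical points of $\Phi$ in $\{\Phi<0\}$ to critical points of $J_{\var}$ in $\widetilde{\Ne}_{\var}$. It remains to count the former, and we may assume that they are finite in number.

Suppose that $\Phi(e_{n})\to c<0$ and $\|\Phi'(e_{n})\|\to0$. Then $\Psi_{\var}'(e_{n})\to0$ by (\ref{Phi}). For large $n$ we have $\Psi_{\var}(e_{n})\leq c_{0}+h$ and, by Lemma \ref{bounds},
$$
\int_{\Omega_{\var}}e_{n}^{4}\geq\frac{1}{2}|e_{n}|_{4}^{4}\geq\frac{\kappa^{4}}{2}.
$$
As $\Omega_{\var}$ is bounded, Rellich's theorem shows that a subsequence has a nonzero weak limit. By Proposition \ref{compact}, a further subsequence converges.

By Lemma \ref{test} and the choice of $b_{\var}$, $\Phi\circ\Upsilon_{\var}\leq-\var^{2}$ on $\Pi$. Choose a regular value $d\in(-\var^{2},0)$ of $\Phi$, and let $X=\{\Phi\leq d\}$. The Lusternik-Schnirelmann theorem gives at least $\cat_{X}(X)$ critical points in $X$.

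Finally, by (\ref{gap}) we have continuous maps
$$
\Pi\stackrel{\Upsilon_{\var}}{\longrightarrow}X\stackrel{\beta_{\var}}{\longrightarrow}\Pi_{\delta}.
$$
Let $X_{1},\dots,X_{j}$ be closed sets, contractible in $X$, which cover $X$. The closed sets $\Upsilon_{\var}^{-1}(X_{i})$ cover $\Pi$, and each is contractible in $\Pi_{\delta}$. To see this, first move $y$ to $\beta_{\var}(\Upsilon_{\var}(y))$ along a segment, which stays in $\Pi_{\delta}$ because $\sqrt{\var}\leq\delta$. Then follow the image under $\beta_{\var}$ of the contraction of $X_{i}$. Hence $\cat_{X}(X)\geq\cat_{\Pi_{\delta}}(\Pi)$. \fim

\section{Proof of Theorem \ref{main}}

The critical points of Theorem \ref{mult} already solve $(\widetilde{P}_{\var})$. The next lemma gives their positivity, and the decay needed to locate their maxima.

\begin{Le}\label{decay}
Let $\var_{n}>0$, let $u_{n}$ be a nonzero critical point of $J_{\var_{n}}$, and suppose that $v_{n}=u_{n}(\cdot+z_{n})$ converges in $H^{1}(\R^{3})$ for some $z_{n}\in\R^{3}$. Then each $u_{n}$ is continuous and positive, and
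$$
v_{n}(x)\to0\ \mbox{ as }|x|\to\infty,\ \mbox{ uniformly in }n.
$$
\end{Le}

\pf Testing the equation with the negative part of $u_{n}$ gives $u_{n}\geq0$. So, by $(M_{1})$ and $(V_{1})$,
$$
-\Delta v_{n}+V_{0}v_{n}\leq m_{0}^{-1}f(v_{n})
$$
in the sense of distributions. The fundamental solution of $-\Delta+V_{0}$ is
$$
G(x)=\frac{\exp(-\sqrt{V_{0}}\,|x|)}{4\pi|x|},
$$
and $G\in L^{r}(\R^{3})$ for $1\leq r<3$. Since $f(v_{n})\in L^{6/5}(\R^{3})\subset H^{-1}(\R^{3})$, the function $W_{n}=m_{0}^{-1}G*f(v_{n})$ belongs to $H^{1}(\R^{3})$. We have $(v_{n}-W_{n},\varphi)_{0}\leq0$ for every non-negative test function $\varphi$, and by density for $\varphi=(v_{n}-W_{n})^{+}$. Therefore
\begin{equation}\label{green}
0\leq v_{n}\leq m_{0}^{-1}G*f(v_{n}).
\end{equation}

As $q<6$, we can fix $\lambda>1$ with $q-1-1/\lambda<4$. Suppose that $\{v_{n}\}$ is bounded in $L^{p}$ for some $p\geq6$. It is also bounded in $L^{2}$, and $2\leq3p/(q-1)\leq p$. So $\{f(v_{n})\}$ is bounded in $L^{p/(q-1)}$ by (\ref{growth}). By Young's inequality, convolution with $G$ is bounded from $L^{a}$ to $L^{b}$ whenever $a,b\geq1$ and $0\leq1/a-1/b<2/3$. Since
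$$
0<\frac{q-1}{p}-\frac{1}{\lambda p}<\frac{2}{3},
$$
(\ref{green}) shows that $\{v_{n}\}$ is bounded in $L^{\lambda p}$. Starting from $p=6$, we conclude that $\{v_{n}\}$ is bounded in $L^{p}$ for each $p\in[2,\infty)$. By interpolation, it converges in each of these spaces.

In particular $\Delta u_{n}\in L^{2}_{loc}$, so $u_{n}\in H^{2}_{loc}(\R^{3})\subset C(\R^{3})$. The strong maximum principle, applied to $-\Delta u_{n}+V_{\var_{n}}u_{n}\geq0$, gives $u_{n}>0$ (see \cite[Theorems 8.8 and 8.19]{GT}).

Moreover, $g_{n}=v_{n}^{3}+v_{n}^{5}$ converges in $L^{2}$. Convolution with $G\in L^{2}$ maps $L^{2}$ continuously into the space of continuous functions vanishing at infinity, with the supremum norm. So $\{G*g_{n}\}$ converges in that space, and hence vanishes at infinity uniformly in $n$. By (\ref{growth}) and (\ref{green}), $0\leq v_{n}\leq C\,G*g_{n}$, which finishes the proof. \fim

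\subsection{Conclusion of the proof}

Choose $\overline{\var}>0$ so that Theorem \ref{mult} holds for $0<\var<\overline{\var}$. Let $u\in\widetilde{\Ne}_{\var}$ be a critical point of $J_{\var}$. By Lemma \ref{decay}, applied to a constant sequence, $u$ is positive, continuous and vanishes at infinity. In particular it attains its maximum. The functions $u(\cdot/\var)$ obtained in this way are positive solutions of $(P_{\var})$, and there are at least $\cat_{\Pi_{\delta}}(\Pi)$ of them.

Now let $\var_{n}\to0^{+}$, let $u_{n}\in\widetilde{\Ne}_{\var_{n}}$ be critical points, and let $\eta_{n}$ be any global maximum point of $u_{n}(\cdot/\var_{n})$. Pass to a subsequence and take $z_{n}$, $v$ and $y\in\Pi$ as in Proposition \ref{conc}. The function $v_{n}=u_{n}(\cdot+z_{n})$ attains its maximum at $x_{n}=\eta_{n}/\var_{n}-z_{n}$, so
$$
v_{n}(x_{n})^{2}\geq\frac{|v_{n}|_{4}^{4}}{|v_{n}|_{2}^{2}}\to\frac{|v|_{4}^{4}}{|v|_{2}^{2}}>0.
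$$
By Lemma \ref{decay}, $\{x_{n}\}$ is bounded. Consequently
$$
\eta_{n}=\var_{n}z_{n}+\var_{n}x_{n}\to y\in\Pi\qquad\mbox{and}\qquad V(\eta_{n})\to V(y)=V_{0}.
$$
Every sequence $\var_{n}\to0^{+}$, with any choice of solutions and maximum points, has a subsequence with these properties. Both limits in Theorem \ref{main} follow. \fim

\begin{Remark}
The proof uses neither the regularity of $\partial\Omega$ nor the inclusion $\Pi_{\delta}\subset\Omega$, and $(f_{1})$--$(f_{3})$ enter only through (\ref{growth}). It does use the inequality $V\geq V_{0}$ on all of $\R^{3}$, which is part of the hypotheses of Theorem \ref{main}. We make no claim about wells whose bottom lies above $\inf V$, which are allowed in \cite{DF} and \cite{CJT} for $M=1$.
\end{Remark}

\end{document}
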